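\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}

\title{The Discrepancy Cost of Poissonian Pair Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Poissonian pair correlation (PPC) costs arbitrarily little
star discrepancy: for every sequence $x$ in $[0,1)$ and every
$\omega_N\to\infty$, there is a PPC sequence $y$ with
$ND_N^*(y)\le ND_N^*(x)+\omega_N$ for all large $N$. The condition
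$\omega_N\to\infty$ is necessary. We also characterize the discrepancy
asymptotics of PPC sequences: a PPC sequence with $D_N^*(y)\sim D_N^*(x)$
exists if and only if $D_N^*(x)\to0$ and $ND_N^*(x)\to\infty$. Furthermore,
PPC is compatible with $D_N^*\sim c(\log N)/N$ exactly when $c\ge c^*$,
where $c^*$ is the optimal constant for unrestricted sequences. This
answers a question of Tan, Zhang and Zhou.
\end{abstract}

\maketitle

\section{Introduction}

Discrepancy is the quantitative form of Weyl's notion of uniform
distribution modulo one. For a sequence $x=(x_n)_{n\ge1}\subset[0,1)$,
write
\[
 \Delta_N^x(t)=\sharp\{n\le N:x_n<t\}-Nt,
 \qquad
 d_N(x)=ND_N^*(x)=\sup_{0\le t\le1}|\Delta_N^x(t)|.
\]
Here $D_N^*$ is the star discrepancy, and uniform distribution means that
$D_N^*\to0$; see \cite{KN}. By a theorem of Schmidt \cite{Schmidt}, the
constant
\[
 c^*=\inf_x\limsup_{N\to\infty}\frac{ND_N^*(x)}{\log N}
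\]
is positive. Its value is unknown. Larcher and Puchhammer \cite{LP}
proved that $c^*>0.0656$, and Ostromoukhov \cite{Ost} that $c^*<0.223$.

Pair correlation describes a sequence at the scale of its mean spacing.
With $\|\cdot\|_{\mathbb T}$ denoting the distance to the nearest integer,
$x$ has Poissonian pair correlation (PPC) if
\[
 R_N^x(s):=\frac1N\sharp\Bigl\{1\le i\ne j\le N:
 \|x_i-x_j\|_{\mathbb T}\le\frac sN\Bigr\}\to2s
 \qquad\text{for every }s>0.
\]
More generally, for $m\ge2$ and a compact box $B\subset\mathbb R^{m-1}$
of positive volume, let $NR_N^x(B)$ be the number of $m$-tuples of
distinct indices $i_1,\dots,i_m\le N$ with
\[
 (x_{i_2}-x_{i_1},\dots,x_{i_m}-x_{i_1})\in N^{-1}B+\mathbb Z^{m-1}.
\]
If $R_N^x(B)\to\vol B$ for all $m$ and $B$, then $x$ has Poissonian
correlations of all orders.

Every PPC sequence is uniformly distributed \cite{ALP,GL}, but the
Kronecker and van der Corput sequences do not have PPC \cite{LS}. The
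existence of PPC sequences with $ND_N^*=O(\log N)$ was shown by Porath
\cite{Porath} and by Tan, Zhang and Zhou \cite{TZZ}. Let
$c^*_{\mathrm{PPC}}$ be defined like $c^*$, with the infimum restricted to
PPC sequences. The construction in \cite{TZZ} gives
$c^*_{\mathrm{PPC}}\le5/(2\log2)$. Porath perturbs the van der Corput
sequence, and her proof adds only $o(\log N)$ to $ND_N^*$; together with
\cite{BF}, this gives $c^*_{\mathrm{PPC}}\le1/(3\log2)$. Tan, Zhang and
Zhou also realize, up to a constant factor, two families of regular rates
$\psi(N)$ with $N\psi(N)/\log N\to\infty$. They ask whether
$c^*_{\mathrm{PPC}}=c^*$ \cite[Open Problem~6.1]{TZZ}.

We compare PPC sequences with arbitrary sequences, at each $N$ and without
any regularity assumption. We also compare them with the best finite
sequence of each length, through the quantity
\[
 \delta_N=\inf_{x_1,\dots,x_N\in[0,1)}\ \max_{1\le n\le N}d_n(x).
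\]

We use the symbols $O$, $o$, $\ll$ and $\sim$ in their usual sense, and
put $a_+=\max\{a,0\}$. For a finite set or multiset $Z\subset[0,1)$, let
\[
 \Delta_Z(t)=\sharp(Z\cap[0,t))-t\,\sharp Z,
 \qquad
 \|Z\|=\sup_{0\le t\le1}|\Delta_Z(t)|.
\]
A \emph{local rearrangement} of $(z_n)$ is a sequence $(z_{\pi(n)})$,
where $\pi$ is a permutation of $\mathbb N$ with $\pi(n)\sim n$.

We prove four theorems.

\begin{theorem}
\label{thm:transfer}
Let $\omega_N\to\infty$. For every sequence $x\subset[0,1)$ there is a
sequence $y\subset[0,1)$ with PPC such that
\[
 ND_N^*(y)\le ND_N^*(x)+\omega_N
\]
for all sufficiently large $N$. This statement is false for every real
sequence $(\omega_N)$ that does not tend to $+\infty$.
\end{theorem}

\begin{theorem}
\label{thm:optimal}
Let $\omega_N\to\infty$. There is a sequence $y\subset[0,1)$ with PPC
such that
\[
 ND_N^*(y)\le\delta_N+\omega_N
\]
for all sufficiently large $N$. Moreover, $\delta_N\sim c^*\log N$.
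\end{theorem}

\begin{theorem}
\label{thm:rates}
Let $\psi:\mathbb N\to(0,\infty)$. A PPC sequence with $D_N^*\sim\psi(N)$
exists if and only if the following two conditions hold:
\begin{enumerate}
\item some sequence in $[0,1)$ satisfies $D_N^*\sim\psi(N)$;
\item $\psi(N)\to0$ and $N\psi(N)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:monotone}
Let $\psi:\mathbb N\to(0,\infty)$, and suppose that $h_N=N\psi(N)$
satisfies $0\le h_{N+1}-h_N\le1$ for all large $N$. A PPC sequence with
$D_N^*\sim\psi(N)$ exists if and only if
\[
 h_N=o(N)
 \qquad\text{and}\qquad
 \liminf_{N\to\infty}\frac{h_N}{\log N}\ge c^*.
\]
\end{theorem}

In each theorem, the sequence we construct has Poissonian correlations of
all orders. Theorem~\ref{thm:monotone} contains the asymptotic statements
of \cite[Theorems~1.2--1.4]{TZZ}, though not the explicit error terms
given there. It also settles the question about the constant.

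\begin{corollary}
Let $c>0$. A PPC sequence with $D_N^*\sim c(\log N)/N$ exists if and only
if $c\ge c^*$. In particular, $c^*_{\mathrm{PPC}}=c^*$, and both infima
are attained.
\end{corollary}

\begin{proof}
Take $h_N=c\log(N+1)$ in Theorem~\ref{thm:monotone}.
\end{proof}

The PPC sequences we construct are local rearrangements of a background
sequence that depends only on $(\omega_N)$. This sequence is a slowly
growing version of the nested random model of \cite{TZZ}. Its discrepancy
is controlled only at certain times $M_j$ with $M_{j+1}/M_j\to1$. The main
step, Proposition~\ref{prop:splice}, orders the points between two such
times so that they imitate any given sequence. It runs a parking rule, of
the kind introduced by Konheim and Weiss \cite{KW}, once forwards and once
backwards in time. A nearest-free-site rule also appears in \cite{Porath},
where it discretizes a random perturbation. To obtain asymptotic equality,
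a second local rearrangement raises the discrepancy to the prescribed
level.

Sections~\ref{sec:transfer} and~\ref{sec:constant} contain the proofs of
Theorems~\ref{thm:transfer} and~\ref{thm:optimal}, and
Section~\ref{sec:prescribed} those of Theorems~\ref{thm:rates}
and~\ref{thm:monotone}. Section~\ref{sec:errors} shows that
Theorem~\ref{thm:rates} admits no universal error term.

\section{Construction of a PPC sequence with small discrepancy}
\label{sec:transfer}

We first choose the points, in such a way that every local rearrangement
has PPC. We then choose their order.

\subsection{The background sequence}

The model in the next proof, with $u_k=k$, is that of
\cite[Section~2.1]{TZZ}.

\begin{lemma}
\label{lem:background}
Let $(\omega_N)$ be nondecreasing and unbounded. There are a sequence $z$
of distinct points of $[0,1)$ and integers $M_1<M_2<\cdots$ with
$M_{j+1}/M_j\to1$ such that
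\begin{equation}
\label{eq:checkpoints}
 d_{M_j}(z)+d_{M_{j+1}}(z)=o(\omega_{M_j}),
\end{equation}
and $R^z_{M_j}(B)\to\vol B$ for every $m\ge2$ and every box
$B\subset\mathbb R^{m-1}$.
\end{lemma}

\begin{proof}
Choose integers $u_k\to\infty$ with $u_0=1$, $u_k\le u_{k+1}\le u_k+1$
and $u_k=o(\omega_k)$. A level-$k$ cell is an interval
$[r2^{-k},(r+1)2^{-k})\subset[0,1)$. We give each cell an infinite list of
points, such that for each fixed $k$ all entries of the level-$k$ lists
are independent and uniform on their cells.

Start with such a list for $[0,1)$. Given the list of a level-$k$ cell,
\emph{retain} the first $u_{k+1}$ entries in its left half and the first
$u_{k+1}$ entries in its right half. These exist almost surely. The list
of each half consists of its retained entries, followed by fresh
independent uniform points. Conditioning on the half in which each entry
falls shows that the level-$(k+1)$ lists have the required distribution.

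For integers $q$ with $u_k\le q\le2u_k-u_k^{3/4}$, let $Z_{k,q}$ consist
of the first $q$ retained entries of each level-$k$ list. The first $u_k$
entries of such a list are always retained. Hence $Z_{k+1,u_{k+1}}$ is the
set of all retained level-$k$ entries, and the sets $Z_{k,q}$ increase
with the lexicographic order of $(k,q)$. Almost surely
$\sharp Z_{k,q}=q2^k$. Let $(M_j)$ list these cardinalities, so that
$M_{j+1}/M_j\to1$, and let $z$ be a sequence having the sets $Z_{k,q}$ as
initial segments. Each level-$k$ cell contains exactly $q$ points of
$Z_{k,q}$. Thus $\|Z_{k,q}\|\le q\le2u_k$, and \eqref{eq:checkpoints}
follows because $q2^k\ge k$.

Fix $m$ and $B$, and put $N=q2^k$. For a level-$k$ cell $J$, let $T_J$
count the tuples in $NR_N^z(B)$ whose first point lies in $J$. For large
$k$, these tuples lie in $J$ and its two cyclic neighbours, so
$T_J\le(3q)^m$. Define $T_J'$ in the same way from the first $q$ entries
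of each list, retained or not. For these independent points, the expected
counting measure of $m$-tuples of distinct points has a density on
$[0,1)^m$ between $((q-m)2^k)^m$ and $N^m$. Therefore
\[
 \frac1N\sum_J\E T_J'=\bigl(1+O_m(1/q)\bigr)\vol B.
\]
The two point sets agree in a given cell unless more than $u_k$ of the
first $q$ entries fall in one half. Since $u_k-q/2\ge u_k^{3/4}/2$,
Hoeffding's inequality bounds the probability of this event by
$2\exp(-\sqrt{u_k}/4)$. Hence
\[
 |\E T_J-\E T_J'|\le6(3q)^m\exp(-\sqrt{u_k}/4)\to0,
\]
and $\E R_N^z(B)\to\vol B$.

The variables $T_J$ belonging to two cells at cyclic distance at least
three are independent. As $q\le2(k+1)$, we obtain
\[
 \operatorname{Var}R_N^z(B)\le\frac{5\cdot2^k(3q)^{2m}}{N^2}
 \ll_m(k+1)^{2m}2^{-k}.
\]
This is summable over all pairs $(k,q)$. By Chebyshev's inequality and the
Borel--Cantelli lemma, almost surely $R^z_{M_j}(B)\to\vol B$ for all $m$
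and all boxes with rational corners. Monotonicity in $B$ extends this to
all boxes. We fix one such realization.
\end{proof}

\begin{lemma}
\label{lem:local}
Every local rearrangement $y$ of the sequence $z$ in
Lemma~\ref{lem:background} has Poissonian correlations of all orders.
\end{lemma}

\begin{proof}
Write $y_n=z_{\pi(n)}$. Both $\max_{n\le N}\pi(n)$ and
$\min_{n>N}\pi(n)$ are asymptotic to $N$. We can therefore choose
$M^\pm=M^\pm(N)\sim N$ among the $M_j$ such that
\[
 \{z_n:n\le M^-\}\subset\{y_n:n\le N\}\subset\{z_n:n\le M^+\}.
\]
Take boxes with $B^-\subset\operatorname{int}B$ and
$B\subset\operatorname{int}B^+$. For large $N$ we have
$B^-/M^-\subset B/N\subset B^+/M^+$, and hence
\[
 M^-R^z_{M^-}(B^-)\le NR_N^y(B)\le M^+R^z_{M^+}(B^+).
\]
Divide by $N$, let $N\to\infty$, and then let $\vol B^\pm\to\vol B$.
\end{proof}

\subsection{Ordering the points by parking}

\begin{lemma}
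\label{lem:parking}
Let $S\subset[0,1)$ be a set of $n$ points, and let
$p_1,\dots,p_n\in[0,1)$. There is an enumeration $s_1,\dots,s_n$ of $S$
such that, for $0\le v\le n$,
\[
 \sharp\{i\le v:s_i<t\}=\sharp\{i\le v:p_i<t\}
 \qquad\text{for all }t\in\{0,1,s_{v+1},\dots,s_n\}.
\]
\end{lemma}

\begin{proof}
At step $i$, call the points of $S\setminus\{s_1,\dots,s_{i-1}\}$ vacant.
Let $s_i$ be the largest vacant point not exceeding $p_i$. If there is
none, let $s_i$ be the smallest vacant point. In both cases, every point
$t$ that remains vacant satisfies $s_i<t$ if and only if $p_i<t$. The same
holds for $t=0$ and $t=1$. Summing over $i\le v$ proves the lemma.
\end{proof}

We say that $s_1,\dots,s_n$ is obtained by \emph{parking} $p_1,\dots,p_n$
in $S$. A point may be displaced very far. However, it only crosses
occupied sites, and we shall see that the discrepancy function is almost
monotone along a run of such sites.

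\begin{proposition}
\label{prop:splice}
Let $Z\subset Z'\subset[0,1)$ be sets of cardinalities $0\le M<M'$, and
let $x_1,\dots,x_{M'}\in[0,1)$. There is an enumeration
$y_{M+1},\dots,y_{M'}$ of $Z'\setminus Z$ such that the sets
$Y_N=Z\cup\{y_{M+1},\dots,y_N\}$ satisfy
\[
 \|Y_N\|\le d_N(x)+2\|Z\|+2\|Z'\|+2
 \qquad(M<N\le M').
\]
\end{proposition}

\begin{proof}
First park $x_1,\dots,x_{M'}$ in $Z'$, obtaining $w_1,\dots,w_{M'}$. Then
park $w_{M'},w_{M'-1},\dots,w_{M+1}$, in this order, in $Z'\setminus Z$,
obtaining $y_{M'},y_{M'-1},\dots,y_{M+1}$. Fix $N$ with $M<N\le M'$, and
put $W_N=\{w_1,\dots,w_N\}$.

By Lemma~\ref{lem:parking}, $\Delta_{W_N}=\Delta_N^x$ on the set
$\{0,1\}\cup(Z'\setminus W_N)$. Let $a<b$ be consecutive points of this
set, and let $a<t<b$. The sets $W_N$ and $Z'$ agree on $(a,b)$, and
$N\le M'$. Hence
\begin{align*}
 \Delta_{W_N}(t)-\Delta_{W_N}(a)
 &\ge\sharp(Z'\cap[a,t))-1-M'(t-a)\ge-2\|Z'\|-1,\\
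 \Delta_{W_N}(b)-\Delta_{W_N}(t)
 &\ge\sharp(Z'\cap[t,b))-M'(b-t)\ge-2\|Z'\|.
\end{align*}
The first line bounds $\Delta_{W_N}(t)$ from below and the second bounds
it from above. Thus
\begin{equation}
\label{eq:first-pass}
 \|W_N\|\le d_N(x)+2\|Z'\|+1.
\end{equation}

Next, $Y_N=Z'\setminus\{y_{N+1},\dots,y_{M'}\}$ and
$W_N=Z'\setminus\{w_{N+1},\dots,w_{M'}\}$. After $M'-N$ steps of the
second parking, the vacant points are those of $Y_N\setminus Z$. By
Lemma~\ref{lem:parking}, $\Delta_{Y_N}=\Delta_{W_N}$ on
$\{0,1\}\cup(Y_N\setminus Z)$. Let $a<b$ be consecutive points of this
set, and let $a<t<b$. Now $Y_N$ and $Z$ agree on $(a,b)$, and $N\ge M$.
Hence
\begin{align*}
 \Delta_{Y_N}(t)-\Delta_{Y_N}(a)
 &\le\sharp(Z\cap[a,t))+1-M(t-a)\le2\|Z\|+1,\\
 \Delta_{Y_N}(b)-\Delta_{Y_N}(t)
 &\le\sharp(Z\cap[t,b))-M(b-t)\le2\|Z\|.
\end{align*}
This gives $\|Y_N\|\le\|W_N\|+2\|Z\|+1$, which we combine with
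\eqref{eq:first-pass}.
\end{proof}

\subsection{The additive loss}

The optimality in Theorem~\ref{thm:transfer} comes from the standard
identity relating pair correlation to the number variance.

\begin{lemma}
\label{lem:necessary}
If $y$ has PPC, then $d_N(y)\to\infty$.
\end{lemma}

\begin{proof}
Fix $s>0$ and let $N>2s$. Let $F(t)$ count the indices $n\le N$ with
$y_n\in[t,t+s/N)$ modulo one. Then $\int_0^1F=s$, $|F-s|\le2d_N(y)$, and
\[
 \int_0^1F(t)^2\dd t
 =\sum_{i,j\le N}\Bigl(\frac sN-\|y_i-y_j\|_{\mathbb T}\Bigr)_+
 =s+\int_0^sR_N^y(r)\dd r\to s+s^2
\]
by bounded convergence. Thus $\int_0^1(F-s)^2\to s$, and
$\liminf d_N(y)\ge\sqrt s/2$ for every $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Replacing $\omega_N$ by $\inf_{n\ge N}\omega_n$, we may assume that it is
nondecreasing. Take $z$ and $(M_j)$ from Lemma~\ref{lem:background}. For
each $j$, reorder the terms with indices in $(M_j,M_{j+1}]$ by
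Proposition~\ref{prop:splice}, with $Z=\{z_n:n\le M_j\}$ and
$Z'=\{z_n:n\le M_{j+1}\}$. The resulting sequence $y$ is a local
rearrangement of $z$, so it has PPC by Lemma~\ref{lem:local}. By
\eqref{eq:checkpoints},
\begin{equation}
\label{eq:block-bound}
 d_N(y)\le d_N(x)+o(\omega_N)\qquad(M_j<N\le M_{j+1}),
\end{equation}
where the error term does not depend on $x$. This proves the first
assertion.

Suppose now that $\omega_N\le C$ for all $N$ in an infinite set
$\mathcal N$. Given a finite set $Z$, choose $N\in\mathcal N$ with
$N>\sharp Z$ so large that each interval $[r/N,(r+1)/N)$ contains at most
one point of $Z$. Add one point to each empty interval. The new set $Z'$
has $N$ points and $\|Z'\|\le1$. Iterating, we obtain a sequence $x$ with
$d_N(x)+\omega_N\le C+1$ for infinitely many $N$. By
Lemma~\ref{lem:necessary}, the conclusion fails for this $x$.
\end{proof}

\section{PPC sequences with the optimal discrepancy constant}
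\label{sec:constant}

In the preceding proof, each block may imitate a different sequence. We
use this freedom together with the following subadditivity property.

\begin{lemma}
\label{lem:subadditive}
For all positive integers $b$ and $N$, we have
$\delta_{bN}\le\delta_b+\delta_N+4$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_b$ and $x_1',\dots,x_N'$ be arbitrary. Apply
Proposition~\ref{prop:splice} with $Z=\varnothing$ and
$Z'=\{0,1/b,\dots,(b-1)/b\}$. Since $\|Z'\|=1$, we obtain an enumeration
$g_1,\dots,g_b$ of $Z'$ with $d_i(g)\le d_i(x)+4$ for $i\le b$. Put
\[
 y_{(l-1)b+i}=g_i+\frac{x_l'}b\qquad(1\le i\le b,\ 1\le l\le N),
\]
and let $n\le bN$. Complete periods of length $b$ contribute nothing to
$\Delta_n^y(r/b)$, so $|\Delta_n^y(r/b)|\le\max_{i\le b}d_i(g)$ for
$0\le r\le b$. If $v\le N$ of the first $n$ terms lie in $[r/b,(r+1)/b)$,
then for $0\le s\le1$,
\[
 \Delta_n^y\Bigl(\frac{r+s}b\Bigr)
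 =(1-s)\Delta_n^y\Bigl(\frac rb\Bigr)
 +s\Delta_n^y\Bigl(\frac{r+1}b\Bigr)+\Delta_v^{x'}(s).
\]
Hence $d_n(y)\le\max_{i\le b}d_i(x)+4+\max_{v\le N}d_v(x')$. Take the
infimum over $x$ and $x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Repeat the proof of Theorem~\ref{thm:transfer}, using in the $j$-th block
a finite sequence $x^{(j)}$ with
$\max_{n\le M_{j+1}}d_n(x^{(j)})\le\delta_{M_{j+1}}+1$. The sequence
$(\delta_N)$ is nondecreasing. For large $j$ and $M_j<N\le M_{j+1}$,
Lemma~\ref{lem:subadditive} gives
$\delta_{M_{j+1}}\le\delta_{2N}\le\delta_N+O(1)$. The first assertion now
follows from \eqref{eq:block-bound}.

For $b\ge2$ and $b^{k-1}<N\le b^k$, the same lemma gives
$\delta_N\le k(\delta_b+4)$. Thus
$\limsup\delta_N/\log N\le(\delta_b+4)/\log b$ for every $b\ge2$, and so
$\gamma=\lim\delta_N/\log N$ exists. Every sequence $x$ satisfies
$\max_{n\le N}d_n(x)\ge\delta_N$, whence $c^*\ge\gamma$. The first
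assertion, with $\omega_N=\sqrt{\log N}$, gives $c^*\le\gamma$.
\end{proof}

\section{Prescribed discrepancy by local rearrangement}
\label{sec:prescribed}

Parking may make the discrepancy much smaller than that of $x$. We now
show how to raise it again. Call a positive sequence $(h_N)$
\emph{admissible} if for each $N$ there is $t_N\in[0,1]$ such that
\begin{equation}
\label{eq:admissible}
 h_N\le h_M+t_N(M-N)+(N-M)_+\qquad(M\ge1).
\end{equation}
A positive sequence with increments in $[0,1]$ is admissible, with
$t_N=0$. The sequence $h_N=d_N(x)$ is admissible for every $x$. Indeed,
for all $M$, $N$ and $t$,
\begin{align*}
 \Delta_N^x(t)&\le d_M(x)+t(M-N)+(N-M)_+,\\
 -\Delta_N^x(t)&\le d_M(x)+(1-t)(M-N)+(N-M)_+,
\end{align*}
and we let $t$ run through a convergent sequence along which
$\Delta_N^x(t)$ or $-\Delta_N^x(t)$ tends to $d_N(x)$.

\begin{proposition}
\label{prop:raise}
Let $(h_N)$ be admissible, with $h_N\to\infty$ and $h_N=o(N)$. Let $z$ be
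a sequence of distinct points with $d_N(z)\le(1+o(1))h_N$. Then some local
rearrangement $y$ of $z$ satisfies $d_N(y)\sim h_N$.
\end{proposition}

We divide the indices into blocks, describe a fractional ordering of each
block by a doubly stochastic matrix, and round that matrix to a
permutation.

\subsection{Rounding a doubly stochastic matrix}

The next proof adapts the routing argument of \cite[Lemma~2.3]{TZZ},
allowing variable slopes and an unbalanced tree.

\begin{lemma}
\label{lem:rounding}
Let $(p_{il})$ be an $n\times n$ doubly stochastic matrix, and put
$C(v,r)=\sum_{i\le v,\,l\le r}p_{il}$. There is a permutation matrix whose
corresponding partial sums $Q(v,r)$ satisfy
\[
 |Q(v,r)-C(v,r)|\ll\log\bigl(2+\min\{v,n-v\}\bigr)
 \qquad(0\le v,r\le n),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
We build a binary tree of integer intervals with root $(0,n]$. First make
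cuts successively at $1,n-1,2,n-2,4,n-4,\dots$, using the powers
$2^i\le n/2$ and omitting any repetition. Then bisect the resulting
pieces, as evenly as possible, until only singletons remain. If
$2^i\le\min\{v,n-v\}<2^{i+1}$, then after at most $2i+4$ of the first
cuts, $v$ is a cut point or lies in a piece of length at most $2^{i+1}$
that is only bisected afterwards. So the node that is cut at $v$ has depth
$O(i+1)$.

Consider a node $(a,b]$ that is cut at $c$. Let $f$ be the function on
$[0,b-a]$ that interpolates linearly between the values
\[
 f\bigl(C(b,r)-C(a,r)\bigr)=C(c,r)-C(a,r)\qquad(0\le r\le n).
\]
Since $p_{il}\ge0$, this function is well defined and its slopes lie in
$[0,1]$. Also $f(0)=0$ and $f(b-a)=c-a$. Send the column indices
$1,\dots,n$ down the tree in increasing order, so that exactly
$\lfloor f(k)\rfloor$ of the first $k$ indices reaching $(a,b]$ go to
$(a,c]$. By induction, each node $(a,b]$ receives $b-a$ indices. Each leaf
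therefore receives one index, and this defines a permutation matrix.

Fix $r$ and put $e(v)=Q(v,r)-C(v,r)$, so that $e(0)=e(n)=0$. Of the first
$r$ indices, exactly $k=C(b,r)-C(a,r)+e(b)-e(a)$ reach $(a,b]$. Hence, for
some $\theta\in[0,1]$,
\begin{align*}
 e(c)&=e(a)+\lfloor f(k)\rfloor-f\bigl(C(b,r)-C(a,r)\bigr)\\
 &=(1-\theta)e(a)+\theta e(b)-\bigl(f(k)-\lfloor f(k)\rfloor\bigr).
\end{align*}
Thus $|e(c)|\le\max\{|e(a)|,|e(b)|\}+1$, and the lemma follows by
induction on the depth.
\end{proof}

\subsection{Choice of the blocks}

The sequence $(h_N)$ may have deep minima. We choose the blocks so that
the rounding error is $o(h_N)$ even there.

\begin{lemma}
\label{lem:blocks}
Let $h_N>0$, $h_N\to\infty$ and $h_N=o(N)$. There are integers
$N_1<N_2<\cdots$ such that $n_j=N_{j+1}-N_j$ satisfies
\begin{equation}
\label{eq:block-length}
 h_{N_j}+h_{N_{j+1}}=o(n_j),\qquad n_j=o(N_j),
\end{equation}
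and such that, as $j\to\infty$, uniformly for $0\le v\le n_j$ and
$N=N_j+v$,
\begin{equation}
\label{eq:block-shape}
 \Bigl(1-\frac v{n_j}\Bigr)h_{N_j}+\frac v{n_j}h_{N_{j+1}}\le(1+o(1))h_N,
 \qquad
 \min\{v,n_j-v\}=o(h_N^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $s_i=\sup_{N\ge i}(1/h_N+h_N/N)$, and define $\eta_j>0$ by
$\eta_j^3=(s_1+\dots+s_j)/j$. Then $\eta_j\to0$,
$\eta_{j+1}/\eta_j\to1$ and $\eta_j^3\ge s_j$.

Let $N_1$ minimize $h_N+\eta_1^2N$ over $N\ge1$. Given $N_j$, write
$H_j=h_{N_j}$, and let $P_j$ be the least integer $P\ge N_j+H_j/\eta_j$
with $h_P\le H_j+\eta_j^2(P-N_j)$. It exists because $h_P=o(P)$. Let
$N_{j+1}$ minimize $h_N+\eta_{j+1}^2N$ over $N\ge P_j$. By construction,
\begin{equation}
\label{eq:forward}
 h_N\ge H_j-\eta_j^2(N-N_j)\qquad(N\ge N_j),
\end{equation}
and $H_{j+1}\le h_{P_j}\le H_j+\eta_j^2n_j$. Hence
$|H_{j+1}-H_j|\le\eta_j^2n_j$. Together with $H_j\le\eta_jn_j$, this gives
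the first part of \eqref{eq:block-length}. It also shows that the linear
interpolant in \eqref{eq:block-shape} is at most
\[
 T(v)=\min\{H_j+\eta_j^2v,\ H_{j+1}+\eta_j^2(n_j-v)\}.
\]

We claim that $T(v)\le(1+o(1))h_N$. If $v<H_j/\eta_j$, then
$T(v)\le(1+\eta_j)H_j$, while $h_N\ge(1-\eta_j)H_j$ by
\eqref{eq:forward}. If $v\ge H_j/\eta_j$ and $N<P_j$, then
$h_N>H_j+\eta_j^2v$. If $N\ge P_j$, then
$h_N\ge H_{j+1}+\eta_{j+1}^2(n_j-v)$. This proves the claim, and with it
the first part of \eqref{eq:block-shape}. Since $N\ge j$, we also obtain,
for large $j$,
\[
 \min\{v,n_j-v\}\le2\eta_j^{-2}h_N\le2\eta_j\min\{h_N^2,N\}.
\]
This gives the second part of \eqref{eq:block-shape}. Taking
$v=\lfloor n_j/2\rfloor$ gives $n_j=o(N_j)$.
\end{proof}

\subsection{Ordering a single block}

\begin{lemma}
\label{lem:window}
Let $(h_N)$ be admissible, and let $1/\eps\ge10$ be an integer. Let
$Y\subset Y'\subset[0,1)$ be sets of cardinalities $M\ge1$ and $M+n$.
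Suppose that
\[
 \max\{\|Y\|,h_M\}\le K,\qquad
 \max\{\|Y'\|,h_{M+n}\}\le K',\qquad
 \sigma:=\frac{K+K'}n\le\eps^4.
\]
Suppose also that every subinterval of $[0,1]$ of length $\eps/2$ contains
a point where $\Delta_Y\ge K-1$ and a point where $\Delta_{Y'}\ge K'-1$.
Put $\ell(v)=K+(K'-K)v/n$. Then $Y'\setminus Y$ can be ordered so that the
set $Y(v)$, obtained by adding its first $v$ points to $Y$, satisfies
\[
 \|Y(v)\|=(1+O(\eps))\max\{h_{M+v},\ell(v)\}
 +O\bigl(\log(2+\min\{v,n-v\})\bigr)
\]
for $0\le v\le n$, with absolute implied constants.
\end{lemma}

\begin{proof}
Throughout, $v$ and $w$ are integers in $[0,n]$. Put
$U(t)=\sharp((Y'\setminus Y)\cap[0,t))/n$ and
\[
 G(v,t)=\Bigl(1-\frac vn\Bigr)\Delta_Y(t)+\frac vn\Delta_{Y'}(t)
 =\Delta_Y(t)+v\bigl(U(t)-t\bigr).
\]
Then $|U(t)-t|\le\sigma$ and $|G(v,t)|\le\ell(v)$. We add two corrections
to $G$. The first lifts its supremum on each of $1/\eps$ short intervals
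to about $\ell(v)$. The second supplies the excess of $h_{M+v}$ over
$\ell(v)$.

\smallskip
\emph{The first correction.}
For $1\le i\le1/\eps$, let $\phi_i$ be the symmetric tent function of
height one supported on $I_i=[(i-1)\eps,i\eps]$, and let
$S_i=\{t\in[0,1]:U(t)\in I_i\}$. The set $S_i$ contains an interval of
length $\eps/2$. It also contains the midpoint of $I_i$, where
$\phi_i(U(t))\ge1/2$. Define
\[
 c_i(v)=\inf_{t\in S_i}
 \frac{(\ell(v)-1-G(v,t))_+}{\max\{\phi_i(U(t)),\eps\}}.
\]
By hypothesis, $c_i(0)=c_i(n)=0$. The midpoint gives
$0\le c_i(v)\le4\ell(v)$. The numerator changes by at most $2\sigma$ when
$v$ increases by one, so $|c_i(v+1)-c_i(v)|\le2\sigma/\eps$. From the
definition of the infimum and
$\phi_i\le\max\{\phi_i,\eps\}\le\phi_i+\eps$, we get
\begin{equation}
\label{eq:slow}
 (1-4\eps)\ell(v)-1
 \le\sup_{t\in S_i}\bigl(G(v,t)+c_i(v)\phi_i(U(t))\bigr)\le\ell(v).
\end{equation}

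\smallskip
\emph{The second correction.}
Put $g(v)=(h_{M+v}-\ell(v))_+/(1+2\sigma)$, so that $g(0)=g(n)=0$. The
slope of $\ell$ is at most $\sigma$ in absolute value. Hence, with
$u_v=(t_{M+v}+\sigma)/(1+2\sigma)\in[0,1]$, condition
\eqref{eq:admissible} gives
\[
 g(v)\le g(w)+u_v(w-v)+(v-w)_+\qquad(0\le w\le n).
\]
For $0\le u\le1$, define
\[
 V(v,u)=\min_{0\le w\le n}\bigl\{g(w)+u(w-v)+(v-w)_+\bigr\}.
\]
Then $0\le V(v,u)\le g(v)=V(v,u_v)$, and $V$ is concave in $u$. Thus
$V(v,u)\ge(1-2\eps)g(v)$ on the interval $(1-2\eps)u_v+[0,2\eps]$. In
particular, for each $v$ there is an index $i$ with
\begin{equation}
\label{eq:fast}
 V(v,u)\ge(1-2\eps)g(v)\qquad(u\in I_i).
\end{equation}
Moreover, $V$ vanishes for $v\in\{0,n\}$, for $u=0$ (take $w=n$), and for
$u=1$ (take $w=0$).

The function $F(v,u)=vu+V(v,u)=\min_w\{g(w)+uw+(v-w)_+\}$ satisfies
\begin{equation}
\label{eq:supermodular}
 F(v,u')+F(v',u)\le F(v,u)+F(v',u')\qquad(v\le v',\ u\le u').
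\end{equation}
To see this, let $w$ and $w'$ be minimizers at $(v,u)$ and $(v',u')$. Use
$w_-=\min\{w,w'\}$ at $(v,u')$ and $w_+=\max\{w,w'\}$ at $(v',u)$. We have
$u'w_-+uw_+\le uw+u'w'$, and the convexity of $a\mapsto a_+$ gives
$(v-w_-)_++(v'-w_+)_+\le(v-w)_++(v'-w')_+$.

\smallskip
\emph{The ordering.}
Set
\[
 \Phi(v,u)=(1-\eps)F(v,u)+\eps vu+\sum_ic_i(v)\phi_i(u).
\]
The function $u\mapsto\Phi(v+1,u)-\Phi(v,u)$ is nondecreasing. For the
first term this is \eqref{eq:supermodular}. The other two terms contribute
a slope of at least $\eps-4\sigma/\eps^2>0$. Also $\Phi(v,u)=vu$ whenever
$v\in\{0,n\}$ or $u\in\{0,1\}$. Therefore the numbers
$C(v,r)=\Phi(v,r/n)$ are the partial sums of a doubly stochastic matrix.

Apply Lemma~\ref{lem:rounding}. If the permutation matrix has a one in
position $(v,r)$, add the $r$-th smallest point of $Y'\setminus Y$ at step
$v$. Then $Q(v,nU(t))$ of the first $v$ added points lie in $[0,t)$, and
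so
\begin{align*}
 \Delta_{Y(v)}(t)={}&G(v,t)+\sum_ic_i(v)\phi_i(U(t))+(1-\eps)V(v,U(t))\\
 &+O\bigl(\log(2+\min\{v,n-v\})\bigr).
\end{align*}
For $t\in S_i$, only the $i$-th term of the sum can be nonzero. By
\eqref{eq:slow}, the main term lies in $[-\ell(v),\ell(v)+g(v)]$. By
\eqref{eq:slow} and \eqref{eq:fast}, its supremum is at least
$(1-4\eps)(\ell(v)+g(v))-1$. Finally,
$\ell(v)+g(v)=(1+O(\sigma))\max\{h_{M+v},\ell(v)\}$.
\end{proof}

\subsection{Construction of the sequence}

\begin{proof}[Proof of Proposition~\ref{prop:raise}]
Take $(N_j)$ from Lemma~\ref{lem:blocks}, and put
\[
 Z_j=\{z_n:n\le N_j\},\qquad
 K_j=\max\{h_{N_j},\|Z_j\|\},\qquad
 \sigma_j=\frac{K_j+K_{j+1}}{n_j}.
\]
Then $K_j\sim h_{N_j}$ and $\sigma_j\to0$. From now on, $j$ is large. We
first modify the sets $Z_j$ so that Lemma~\ref{lem:window} applies.

Colour the points of each set $Z_{j+1}\setminus Z_j$ alternately red and
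blue, from left to right. Divide $[0,1)$ into
$k_j=\lfloor1/(20\max\{\sigma_{j-1},\sigma_j\})\rfloor$ equal half-open
intervals, called $j$-strips. Since
$\|Z_{j+1}\setminus Z_j\|\le\sigma_jn_j$, each half of a $j$-strip
contains at least $8\sigma_jn_j\ge8K_j$ points of $Z_{j+1}\setminus Z_j$.
Likewise, it contains at least $8K_j$ points of $Z_j\setminus Z_{j-1}$. In
both cases at least $2K_j$ of them have each colour.

Starting from $Z_j$, perform the following exchange in each $j$-strip, as
long as the discrepancy function is at most $K_j-1$ throughout that strip.
Add a red point of $Z_{j+1}\setminus Z_j$ from its left half, and remove a
blue point of $Z_j\setminus Z_{j-1}$ from its right half. An exchange
raises the discrepancy function by one on a subinterval of the strip
containing its midpoint, and changes nothing elsewhere. Hence at most
$2K_j$ exchanges occur in each strip, and enough points are available.

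The resulting set $Y_j$ has $N_j$ points and satisfies $\|Y_j\|\le K_j$.
Every $j$-strip contains a point where $\Delta_{Y_j}>K_j-1$. Since only
red points are added and only blue points are removed,
\begin{equation}
\label{eq:nested}
 Z_{j-1}\subset Y_j\subset Y_{j+1}\subset Z_{j+2}.
\end{equation}

Choose $\eps_j\to0$ with $1/\eps_j\in\mathbb N$, so slowly that
$\sigma_j\le\eps_j^4$ and $\min\{k_j,k_{j+1}\}\ge\eps_j^{-2}$. Every
subinterval of $[0,1]$ of length $\eps_j/2$ then contains a $j$-strip and
a $(j+1)$-strip. So Lemma~\ref{lem:window} applies to
$Y_j\subset Y_{j+1}$ for all $j\ge j_0$, say. Let $y$ enumerate first
$Y_{j_0}$, and then the sets $Y_{j+1}\setminus Y_j$ in the orders given by
that lemma. By \eqref{eq:nested} and \eqref{eq:block-length}, $y$ is a
local rearrangement of $z$. For $N=N_j+v$, \eqref{eq:block-shape} shows
that $\ell(v)\le(1+o(1))h_N$ and that the logarithmic error is
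$O(\log h_N)$. Hence $d_N(y)\sim h_N$.
\end{proof}

The sequences constructed for Theorems~\ref{thm:transfer}
and~\ref{thm:optimal} consist of distinct points. A local rearrangement of
either is again a local rearrangement of the background sequence, so
Lemma~\ref{lem:local} applies to it.

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The conditions are necessary, by Lemma~\ref{lem:necessary} and because PPC
implies uniform distribution \cite{ALP,GL}. Conversely, suppose that they
hold, let $D_N^*(x)\sim\psi(N)$, and put $h_N=d_N(x)$. This sequence is
admissible, with $h_N\to\infty$ and $h_N=o(N)$. Apply
Theorem~\ref{thm:transfer} with $\omega_N=\sqrt{h_N}$, and then
Proposition~\ref{prop:raise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
After changing finitely many terms, all increments of $(h_N)$ lie in
$[0,1]$, so $(h_N)$ is admissible. If $y$ has PPC and $d_N(y)\sim h_N$,
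then $h_N=o(N)$ and $h_N\to\infty$ as before. Also
$\delta_N\le\max_{n\le N}d_n(y)\sim h_N$, so
$\liminf h_N/\log N\ge c^*$ by Theorem~\ref{thm:optimal}.

Conversely, assume the two conditions. Then $h_N\to\infty$, since $c^*>0$.
Theorem~\ref{thm:optimal}, with $\omega_N=\sqrt{\log N}$, gives a sequence
with $d_N\le(c^*+o(1))\log N\le(1+o(1))h_N$. Apply
Proposition~\ref{prop:raise} to it.
\end{proof}

\section{Optimal error terms}
\label{sec:errors}

The additive bound of Theorem~\ref{thm:transfer} is one-sided, whereas
Theorem~\ref{thm:rates} is two-sided but only asymptotic. For general
sequences this difference is unavoidable.

\begin{proposition}
For every positive sequence $\rho_N\to0$, there is a uniformly distributed
sequence $x$ with $d_N(x)\to\infty$ such that no PPC sequence $y$
satisfies
\begin{equation}
\label{eq:relative}
 |D_N^*(y)-D_N^*(x)|\le\rho_ND_N^*(x)
\end{equation}
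for all large $N$.
\end{proposition}

\begin{proof}
We may assume that $(\rho_N)$ is nonincreasing and that
$\rho_N\ge N^{-1/2}$. Take a rapidly increasing sequence $(N_k)$, and put
$L_k=\lceil\rho_{N_k}^{1/3}N_k\rceil$. In the van der Corput sequence,
replace the terms with $N_k<n\le N_k+L_k$ by $0$, and call the result $x$.
If $N_k$ grows fast enough, the replaced indices have density zero, and
$d_{N_k}(x)\le N_k^{1/3}\le\rho_{N_k}L_k$. Thus $x$ is uniformly
distributed. As $d_N(x)$ is at least the number of zeros among the first
$N$ terms, we have $d_N(x)\to\infty$ and $d_{N_k+L_k}(x)\ge L_k$.

Suppose that $y$ satisfies \eqref{eq:relative}. Write $N=N_k$, $L=L_k$ and
$\rho=\rho_{N_k}$, with $k$ large. Then $d_N(y)\le2\rho L$ and
$d_{N+L}(y)\ge(1-\rho)L$. The multiset $W=\{y_{N+1},\dots,y_{N+L}\}$
therefore satisfies $|\Delta_W(t)|\ge(1-4\rho)L$ for some $t$. This forces
at least $L/2$ points of $W$ into one of the intervals $[0,4\rho]$ and
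$[1-4\rho,1]$. Divide that interval into at most $9\rho N$ pieces of
length at most $1/(N+L)$. The Cauchy--Schwarz inequality gives
\[
 (N+L)R^y_{N+L}(1)\ge\frac{L^2}{36\rho N}-L\ge\frac{N}{36\rho^{1/3}}-L.
\]
Hence $R^y_{N_k+L_k}(1)\to\infty$, and $y$ does not have PPC.
\end{proof}

This example has large discrepancy, and we have not settled the
corresponding question at the lower end of the range.

\begin{openproblem}
Suppose that $ND_N^*(x)=O(\log N)$ and $\omega_N\to\infty$. Is there a PPC
sequence $y$ with $|ND_N^*(y)-ND_N^*(x)|\le\omega_N$ for all large $N$?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{ALP}
C.~Aistleitner, T.~Lachmann and F.~Pausinger,
\emph{Pair correlations and equidistribution},
J. Number Theory \textbf{182} (2018), 206--220.

\bibitem{BF}
R.~B\'ejian and H.~Faure,
\emph{Discr\'epance de la suite de van der Corput},
C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 313--316.

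\bibitem{GL}
S.~Grepstad and G.~Larcher,
\emph{On pair correlation and discrepancy},
Arch. Math. \textbf{109} (2017), 143--149.

\bibitem{KW}
A.~G.~Konheim and B.~Weiss,
\emph{An occupancy discipline and applications},
SIAM J. Appl. Math. \textbf{14} (1966), 1266--1274.

\bibitem{KN}
L.~Kuipers and H.~Niederreiter,
\emph{Uniform Distribution of Sequences},
Wiley, New York, 1974.

\bibitem{LP}
G.~Larcher and F.~Puchhammer,
\emph{An improved bound for the star discrepancy of sequences in the unit
interval},
Unif. Distrib. Theory \textbf{11} (2016), 1--14.

\bibitem{LS}
G.~Larcher and W.~Stockinger,
\emph{Some negative results related to Poissonian pair correlation
problems},
Discrete Math. \textbf{343} (2020), 111656.

\bibitem{Ost}
V.~Ostromoukhov,
\emph{Recent progress in improvement of extreme discrepancy and star
discrepancy of one-dimensional sequences},
in: Monte Carlo and Quasi-Monte Carlo Methods 2008, Springer, 2009,
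561--572.

\bibitem{Porath}
H.~Porath,
\emph{On low-discrepancy sequences and Poissonian pair correlation},
arXiv:2609.21689 (2026).

\bibitem{Schmidt}
W.~M.~Schmidt,
\emph{Irregularities of distribution, VII},
Acta Arith. \textbf{21} (1972), 45--50.

\bibitem{TZZ}
B.~Tan, Z.~Zhang and Q.-L.~Zhou,
\emph{Poissonian pair correlation and discrepancy rates},
arXiv:2611.06041 (2026).

\end{thebibliography}

\end{document}
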